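\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}
\newcommand{\bM}{{\bf M}}
\newcommand{\bO}{{\bf 0}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Higher-order terms in the border-collision normal form:
a short proof that chaos persists.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trapping region and an expanding cone can be used to certify chaos in the
two-dimensional border-collision normal form.
Simpson and Glendinning proved that chaos certified in this way survives
the restoration of higher-order terms.
We give a short, self-contained proof of their theorem in which the geometric
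analysis of preimages of the switching manifold is replaced by one commutation identity.
Two hypotheses of the theorem are weakened to the positivity of a determinant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Switched devices such as power converters can pass abruptly from periodic to
chaotic operation.
In a model this often happens at a border-collision bifurcation,
where a fixed point of a piecewise-smooth map meets a switching manifold.
The usual tool for predicting the outcome is the border-collision normal form (BCNF)
of Nusse and Yorke \cite{NuYo92}, a piecewise-affine map that is chaotic
on open sets of parameter values \cite{BaYo98,Mi80}.
Since the BCNF is a truncation, one needs to know that its predictions
hold for the model itself.

Simpson and Glendinning \cite{SiGl24} proved that they do when chaos is established
by the method of \cite{GlSi21}.
That method bounds the lengths of the visits an orbit makes to each side of
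the switching manifold, then finds a cone that is expanded over every round trip
permitted by the bounds.
The obstacle to persistence is that a perturbation might create visits of other lengths.
In \cite{SiGl24} this is overcome by partitioning each half-plane according to
escape time and proving that the boundaries in the partitions are transverse to the
image of the switching manifold.
The left partition rests on results of \cite{Si20}.
The right partition is computed in an appendix, assuming complex eigenvalues
and a condition on the whole backward orbit of the origin.
Later Ghosh and Simpson \cite{GhSi24} proved a persistence result in any
number of dimensions, but for a cone that is expanded at every iteration,
in which case the obstacle does not arise.

Here we prove the theorem of \cite{SiGl24} without constructing either partition.
By compactness, any visit that occurs for arbitrarily small perturbations
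also occurs for the BCNF, provided points on the switching manifold may be
counted on either side.
The new observation is that each piece of the BCNF commutes with a family of
dilations (or translations), and these push both ends of such a visit
off the switching manifold at once.
The result is a true visit that is no longer than before,
and to this the assumed lower bounds apply.
The remaining ingredients are not new.
The rescaling and the cone estimate follow \cite{SiGl24},
the use of cones for maps of this type goes back to Misiurewicz \cite{Mi80},
and the two-valued coding of the switching manifold is that of \cite{Si20}.

Section~\ref{sec:bcnf} exhibits the BCNF as a limit of rescaled maps,
and section~\ref{sec:main} states the theorem.
Section~\ref{sec:words} contains the commutation identity and its consequence
for itineraries, and section~\ref{sec:proof} completes the proof.
An example in section~\ref{sec:example} shows that the hypotheses are
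strictly weaker than those of \cite{SiGl24}.
We close with some remarks in section~\ref{sec:conc}.

\section{Border-collision bifurcations and rescaling}
\label{sec:bcnf}

Consider a continuous map
\begin{equation}
f(y;\mu) = \begin{cases}
f_L(y;\mu), & y_1 \le 0, \\
f_R(y;\mu), & y_1 \ge 0,
\end{cases}
\qquad \text{with } f_L(\bO;0) = f_R(\bO;0) = \bO,
\label{eq:f}
\end{equation}
where $y \in \mathbb{R}^2$, $\mu \in \mathbb{R}$, and $f_L$ and $f_R$ are $C^1$.
Throughout, $S$ stands for either $L$ or $R$.
The two pieces agree on $y_1 = 0$, so
\begin{equation}
f_S(y;\mu) = J_S y + b \mu + o(\|y\| + |\mu|), \qquad
J_S = \begin{bmatrix} a^S_{11} & a_{12} \\ a^S_{21} & a_{22} \end{bmatrix}, \quad
b = \begin{bmatrix} b_1 \\ b_2 \end{bmatrix}.
\label{eq:taylor}
\end{equation}
With $\tau_S = {\rm trace}(J_S)$ and $\delta_S = \det(J_S)$, the associated BCNF is
\begin{equation}
g(x) = \begin{cases}
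g_L(x), & x_1 \le 0, \\
g_R(x), & x_1 \ge 0,
\end{cases}
\qquad g_S(x) = A_S x + e_1, \qquad
A_S = \begin{bmatrix} \tau_S & 1 \\ -\delta_S & 0 \end{bmatrix},
\label{eq:bcnf}
\end{equation}
where $e_1 = (1,0)$.
To relate $f$ to $g$ we impose the non-degeneracy conditions
\begin{equation}
a_{12} \ne 0, \qquad \gamma = (1 - a_{22}) b_1 + a_{12} b_2 > 0.
\label{eq:nondeg}
\end{equation}
Then the affine map
\[
\phi(y) = \frac{1}{\gamma}
\begin{bmatrix} y_1 \\ -a_{22} y_1 + a_{12} y_2 + a_{22} b_1 - a_{12} b_2 \end{bmatrix}
\]
is invertible and preserves the sign of the first component.
Also $\phi(J_S y + b) = g_S(\phi(y))$, since both sides equal
$\gamma^{-1} \big( a^S_{11} y_1 + a_{12} y_2 + b_1, -\delta_S y_1 \big)$.

For $\mu > 0$ the substitution $x = \phi(y/\mu)$ conjugates $f(\,\cdot\,;\mu)$
to a continuous map $g_\mu$ whose pieces on $x_1 \le 0$ and $x_1 \ge 0$ are
\[
g_{S,\mu}(x) = \phi \big( \mu^{-1} f_S( \mu \phi^{-1}(x); \mu ) \big).
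\]
By \eqref{eq:taylor} and the continuity of $\rD f_S$, as $\mu \to 0^+$ we have
\begin{equation}
g_{S,\mu} \to g_S \quad \text{and} \quad \rD g_{S,\mu} \to A_S,
\qquad \text{uniformly on bounded sets}.
\label{eq:conv}
\end{equation}

\section{The persistence theorem}
\label{sec:main}

We use the notation of \cite{SiGl24}.
Let $\Sigma = \{ x \mid x_1 = 0 \}$ and
\begin{align*}
\Pi_L &= \{ x \mid x_1 \le 0 \}, & \Phi_L &= \{ x \mid x_1 < 0,\, x_2 \le 0 \}, \\
\Pi_R &= \{ x \mid x_1 \ge 0 \}, & \Phi_R &= \{ x \mid x_1 > 0,\, x_2 \ge 0 \}.
\end{align*}

\begin{definition}
The {\em escape time} $\chi_S(x)$ is the least $n \ge 1$ with $g^n(x) \notin \Pi_S$,
or $\infty$ if there is no such $n$.
\end{definition}

\begin{definition}
A {\em trapping region} for a continuous map is a non-empty compact set
that is mapped into its own interior.
\end{definition}

Given a trapping region $\Omega$ for $g$ and integers
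$1 \le p_{\min} \le p_{\max}$ and $1 \le q_{\min} \le q_{\max}$,
we consider the bounds
\begin{align}
\chi_L &\le p_{\max} \ \text{ on } \Omega \cap \Pi_L, &
\chi_R &\le q_{\max} \ \text{ on } \Omega \cap \Pi_R, \label{eq:upper} \\
\chi_L &\ge p_{\min} \ \text{ on } \Omega \cap \Phi_L, &
\chi_R &\ge q_{\min} \ \text{ on } \Omega \cap \Phi_R, \label{eq:lower}
\end{align}
and the finite set of matrices
\[
\bM_\Omega = \big\{ A_R^q A_L^p \,\big|\,
p_{\min} \le p \le p_{\max},\ q_{\min} \le q \le q_{\max} \big\}.
\]

\begin{definition}
A {\em cone} is a closed, non-empty union $C$ of lines through $\bO$.
It is {\em contracting-invariant and expanding} for $\bM_\Omega$ if, for some $c > 1$,
\[
M v \in {\rm int}(C) \cup \{ \bO \} \quad \text{and} \quad \| M v \| \ge c \| v \|,
\qquad \text{for all } M \in \bM_\Omega,\ v \in C.
\]
\end{definition}

These definitions spell out three conventions that are tacit in \cite{SiGl24}
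and used in the proof given there:
$\Omega$ is compact (Step 2), $C$ is closed (Step 1), and $C \ne \{ \bO \}$ (Step 6).
As in \cite{SiGl24} and \cite[\S 3.1]{Si20}, a topological attractor is obtained by
exhibiting a trapping region and intersecting its forward images.
Our estimate holds almost everywhere in the trapping region,
so it applies equally to any smaller attractor inside it.

\begin{theorem}
Let $f$ be as in \eqref{eq:f} and let $g$ be its BCNF \eqref{eq:bcnf}. Assume
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] \eqref{eq:nondeg} holds, $\delta_L > 0$, and $\delta_R > 0$;
\item[(ii)] $\Omega$ is a trapping region for $g$ obeying
\eqref{eq:upper} and \eqref{eq:lower};
\item[(iii)] some cone $C$ is contracting-invariant and expanding for $\bM_\Omega$.
\end{enumerate}
Then there are $\mu_0, s, \lambda > 0$ such that the following holds for
every $\mu \in (0,\mu_0)$.
The set $\Omega_\mu = \mu \phi^{-1}(\Omega)$ is a trapping region for $f$
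contained in the ball $B_{\mu s}(\bO)$, and for Lebesgue almost every
$y \in \Omega_\mu$ there is a vector $v \in \mathbb{R}^2$ with
\begin{equation}
\liminf_{n \to \infty} \frac{1}{n} \ln \| \rD f^n(y) v \| \ge \lambda.
\label{eq:lyap}
\end{equation}
In particular, $f$ has a topological attractor $\Lambda_\mu \subset B_{\mu s}(\bO)$
on which \eqref{eq:lyap} holds almost everywhere.
\label{th:main}
\end{theorem}

The main theorem of \cite{SiGl24} (Theorem 3.2 there) assumes,
in place of $\delta_R > 0$, that
\begin{equation}
\delta_R > \frac{\tau_R^2}{4}
\qquad \text{and} \qquad
g^{-i}(\bO)_2 < 0 \ \text{ for all } i \ge 1.
\label{eq:old}
\end{equation}
The first of these implies $\delta_R > 0$,
so that theorem is a special case of Theorem~\ref{th:main}.

\section{Forbidden words}
\label{sec:words}

This section concerns only the BCNF.
We begin with the commutation identity.

\begin{lemma}
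Fix $S \in \{ L, R \}$ and $t \in \mathbb{R}$,
and put $\kappa = 1 - t (1 - \tau_S + \delta_S)$.
Then $g_S$ commutes with
\[
T_{S,t}(x) = \kappa x + t \begin{bmatrix} 1 \\ -\delta_S \end{bmatrix}.
\]
\label{le:commute}
\end{lemma}

\begin{proof}
The vector $w = (1,-\delta_S)$ satisfies $A_S w = w - (1 - \tau_S + \delta_S) e_1$.
Therefore
$g_S(\kappa x + t w) = \kappa A_S x + t w + \kappa e_1 = \kappa g_S(x) + t w$.
\end{proof}

For small $t$ the map $T_{S,t}$ is a dilation about the fixed point of $g_S$,
or a translation if there is no fixed point.
It is close to the identity and moves every point of $\Sigma$
to the side given by the sign of $t$.

\begin{definition}
An orbit $x^{(0)}, x^{(1)}, \ldots$ {\em follows} a word $W_0 \cdots W_n$
in the symbols $L$ and $R$ if $x^{(i)} \in \Pi_{W_i}$ for $i = 0,\ldots,n$.
(A point of $\Sigma$ may thus take either symbol.)
The {\em forbidden words} are
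\[
L^{p_{\max}+1}, \qquad R^{q_{\max}+1}, \qquad
R L^p R \ \ (1 \le p < p_{\min}), \qquad
L R^q L \ \ (1 \le q < q_{\min}),
\]
where powers denote repetition.
\end{definition}

\begin{lemma}
Suppose $\delta_L, \delta_R > 0$ and $\Omega$ is a trapping region for $g$
obeying \eqref{eq:upper} and \eqref{eq:lower}.
Then no orbit of $g$ in $\Omega$ follows a forbidden word.
\label{le:words}
\end{lemma}

\begin{proof}
The words $L^{p_{\max}+1}$ and $R^{q_{\max}+1}$ are excluded
directly by \eqref{eq:upper}.

Suppose the orbit of some $x \in \Omega$ follows $R L^p R$,
and choose $x$ and $p \ge 1$ with $p$ as small as possible.
We must show $p \ge p_{\min}$.
The point $z = g(x)$ lies in ${\rm int}(\Omega)$, and $z_2 = -\delta_R x_1$, so
\begin{equation}
z_1 \le 0, \qquad z_2 \le 0, \qquad g_L^p(z)_1 \ge 0.
\label{eq:three}
\end{equation}
It is enough to find points $u$ arbitrarily close to $z$
that satisfy all three inequalities strictly.
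Indeed, such a point near $z$ lies in $\Omega \cap \Phi_L$.
Either its orbit leaves $\Pi_L$ before time $p$, or $g^p(u) = g_L^p(u) \notin \Pi_L$.
Hence $p \ge \chi_L(u) \ge p_{\min}$ by \eqref{eq:lower}.

If $z_1 < 0$, take $u = T_{L,t}(z)$ with $t > 0$ small.
Then $\kappa > 0$ and $u_1 < 0$, and by Lemma~\ref{le:commute}
\[
u_2 = \kappa z_2 - t \delta_L < 0, \qquad
g_L^p(u)_1 = \kappa\, g_L^p(z)_1 + t > 0.
\]
If $z_1 = 0$, the orbit of $z$ follows $R L^{p-1} R$, so $p = 1$ by minimality.
Now \eqref{eq:three} says $-1 \le z_2 \le 0$.
Take $u_2 \in (-1,0)$ close to $z_2$,
then $u_1 < 0$ so close to $0$ that $g_L(u)_1 = \tau_L u_1 + u_2 + 1 > 0$.

For $L R^q L$, exchange $L$ and $R$ and reverse the inequalities \eqref{eq:three}.
If $z_1 > 0$, the point $u = T_{R,t}(z)$ with $t < 0$ small makes all three strict,
exactly as above.
If $z_1 = 0$, minimality gives $q = 1$,
so $z_2 \ge 0$ and $z_2 + 1 \le 0$, which is impossible.
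\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

We work with the rescaled map $g_\mu$.
The conclusions of Steps 1 and 2 hold for all sufficiently small $\mu > 0$,
and this determines $\mu_0$.

\myStep{1}{The trapping region and the forbidden words persist.}
By \eqref{eq:conv}, $g_\mu \to g$ uniformly on $\Omega$.
As $g(\Omega)$ is a compact subset of ${\rm int}(\Omega)$,
the set $\Omega$ is a trapping region for $g_\mu$ when $\mu$ is small.
Thus $\Omega_\mu$ is a trapping region for $f$,
and it lies in $B_{\mu s}(\bO)$ for any $s > \max_{x \in \Omega} \| \phi^{-1}(x) \|$.
So does $\Lambda_\mu = \bigcap_{n \ge 0} f^n(\Omega_\mu)$.

Moreover, when $\mu$ is small no orbit of $g_\mu$ in $\Omega$ follows a forbidden word.
Otherwise, since there are finitely many forbidden words and $\Omega$ is compact,
there would be one forbidden word $W$ and sequences $\mu_k \to 0^+$ and
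$\xi^{(k)} \to \xi$ in $\Omega$ such that the orbit of $\xi^{(k)}$
under $g_{\mu_k}$ follows $W$.
By induction on $i$, we have $g_{\mu_k}^i(\xi^{(k)}) \to g^i(\xi)$ for each $i$.
Since $\Pi_L$ and $\Pi_R$ are closed, the orbit of $\xi$ under $g$ would follow $W$,
contrary to Lemma~\ref{le:words}.

\myStep{2}{The cone persists.}
Fix $c_0 \in (1,c)$.
Each $M \in \bM_\Omega$ is invertible, so it maps the compact set of unit vectors in $C$
into the open set $\{ v \in {\rm int}(C) \mid \| v \| > c_0 \}$.
Every matrix $N$ close enough to $M$ does the same, and so satisfies
\begin{equation}
N v \in C \quad \text{and} \quad \| N v \| \ge c_0 \| v \|,
\qquad \text{for all } v \in C.
\label{eq:cone}
\end{equation}
By \eqref{eq:conv}, when $\mu$ is small \eqref{eq:cone} holds for every $N$
obtained from one of the products $A_R^q A_L^p$ defining $\bM_\Omega$
by replacing each factor $A_S$ with the value of $\rD g_{S,\mu}$
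at some point of $\Omega$.
Also $\rD g_{L,\mu}$ and $\rD g_{R,\mu}$ are invertible throughout $\Omega$
when $\mu$ is small.

\myStep{3}{Tangent vectors grow along almost every orbit.}
Fix $\mu \in (0,\mu_0)$.
By the inverse function theorem, $\Omega$ is covered by finitely many open sets
on which both pieces of $g_\mu$ are $C^1$ diffeomorphisms.
So under $g_\mu$ the preimage in $\Omega$ of a null set is null.
Since $\Sigma$ is null, the orbit of almost every $x \in \Omega$ never meets $\Sigma$.
Fix such an $x$.
Then $\rD g_\mu^n(x)$ exists and is invertible for all $n$.

The orbit of $x$ has a unique sequence of symbols,
and by Step 1 this contains no forbidden word.
So runs of $L$ have length at most $p_{\max}$,
and runs of $R$ have length at most $q_{\max}$.
Every maximal run after the first has the opposite symbol on both sides,
so it has length at least $p_{\min}$ or $q_{\min}$, respectively.
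Hence from some time $n_0$ onwards the sequence is a concatenation of blocks $L^p R^q$
with $p_{\min} \le p \le p_{\max}$ and $q_{\min} \le q \le q_{\max}$.
Let $n_0 < n_1 < \cdots$ be the times at which the blocks begin.
Consecutive times differ by at most $m = p_{\max} + q_{\max}$.

Choose $u$ so that $\rD g_\mu^{n_0}(x) u$ is a unit vector in $C$.
Applying \eqref{eq:cone} to each block in turn gives
$\| \rD g_\mu^{n_j}(x) u \| \ge c_0^j$.
Let $K \ge 1$ bound $\| \rD g_{L,\mu} \|$ and $\| \rD g_{R,\mu} \|$ on $\Omega$.
For $n_{j-1} < n \le n_j$ we have $n_j - n \le m$ and $j \ge (n - n_0)/m$, so
\[
\| \rD g_\mu^n(x) u \| \ge K^{-m} \| \rD g_\mu^{n_j}(x) u \|
\ge K^{-m} c_0^{(n - n_0)/m}.
\]
Finally, at $y = \mu \phi^{-1}(x)$ we have $\rD f^n(y) = P^{-1} \rD g_\mu^n(x) P$,
where $P$ is the constant matrix $\rD \phi$.
Thus \eqref{eq:lyap} holds with $v = P^{-1} u$ and $\lambda = \frac{1}{m} \ln c_0$.
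\hfill $\Box$

\section{An example with real eigenvalues}
\label{sec:example}

To see that Theorem~\ref{th:main} covers more than \eqref{eq:old} allows,
take $\tau_L = 1$, $\tau_R = -\frac{3}{2}$, $\delta_L = \delta_R = \ee$, and
\[
\Omega = \big( [-0.52, 0.3] \cup [0.47, 1.01] \big) \times [-0.001, 0.001], \qquad
C = \big\{ v \,\big|\, 5 |v_2| \le |v_1| \big\}.
\]
First let $\ee = 0$. Then
$g(\Omega) = \big( [-0.516, 0.296] \cup [0.479, 1.001] \big) \times \{ 0 \}$
lies in ${\rm int}(\Omega)$, and $\chi_L = 1$ on $\Omega \cap \Pi_L$.
On the $x_1$-axis $g_R$ multiplies $|x_1 - 0.4|$ by $\frac{3}{2}$,
whereas $0.07 \le |x_1 - 0.4| \le 0.92$ in $\Omega$.
Since $0.07 \cdot (\frac{3}{2})^7 > 0.92$, we have $\chi_R \le 7$ on $\Omega \cap \Pi_R$.
Also $A_R^q A_L v = (-\frac{3}{2})^q (v_1 + v_2) e_1$,
so $C$ is contracting-invariant and expanding for $\bM_\Omega$ with
$p_{\min} = p_{\max} = q_{\min} = 1$ and $q_{\max} = 7$.

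The lower bounds \eqref{eq:lower} are trivial here,
and by compactness the other properties persist for small $\ee > 0$.
So Theorem~\ref{th:main} applies to any $f$ that satisfies \eqref{eq:nondeg}
and has this BCNF.
Yet $\delta_R < \frac{1}{4} \tau_R^2$ and $g^{-2}(\bO)_2 = \frac{3}{2\ee} - 1 > 0$,
so both parts of \eqref{eq:old} fail.

\section{Discussion}
\label{sec:conc}

Lemmas~\ref{le:commute} and \ref{le:words} take the place of section 4 and
Appendix A of \cite{SiGl24}, along with the results of \cite{Si20} quoted there.
Because Lemma~\ref{le:words} is stated for closed half-planes,
it passes to the perturbed map by taking a limit.
No nested neighbourhoods, perturbed quadrants, inverse map, or induced map are needed.

In applications there is now no backward orbit to examine.
For the power converter of \cite{SiGl24} it suffices to note that
$\delta_L \approx 0.30$ and $\delta_R \approx 4.63$ are positive,
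while the other hypotheses are checked, partly numerically, as in that paper.
Like the original argument, ours does not supply an explicit value of $\mu_0$.

Lemma~\ref{le:commute} is not special to the plane.
For an affine map $x \mapsto A x + e_1$ in any dimension it holds with
$w = {\rm adj}(I - A) e_1$ and $\kappa = 1 - t \det(I - A)$.
This may be of use for the higher-dimensional BCNF,
where partitions by escape time are harder to describe.

\end{document}
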